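# The exact production rate of the system–bath mutual information at weak coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

The entropy produced by a weakly coupled open system has been identified with the mutual information between the system and its baths. This cannot hold in general, because the mutual information is bounded. We derive the law that replaces it, for any finite-dimensional system coupled to thermal or squeezed thermal boson baths. We prove that the mutual information converges in the van Hove limit, and that its production rate equals the entropy production rate minus an explicit Kubo–Mori information of the bath. The correction is at most of order $(\omega/T)^2$ per relaxation time. Under a controllability condition, the mutual information is bounded above and below by exponentially weighted integrals of the incoherent entropy production. At high temperature their memory time is of order $(T/\omega)^2$ relaxation times. Out of equilibrium, a mutual information of order one can persist even at vanishing coupling.

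## I. Introduction

An open system that exchanges heat with baths at temperatures $T_\alpha$ produces entropy at the rate

$$R_{\rm ep}=\dot S_S-\sum_\alpha \dot Q_\alpha/T_\alpha. \tag{1}$$

At weak coupling this entropy production rate (EPr) is given by the Spohn formula $R_{\rm Sp}=\sum_\alpha{\rm tr}[\mathcal L_\alpha(\rho)(\ln\rho^{(\alpha)}_{\rm ss}-\ln\rho)]\ge0$ [2]. Here $\mathcal L_\alpha$ is the dissipator of bath $\alpha$ and $\rho^{(\alpha)}_{\rm ss}$ is its steady state.

Li [1] compared the EPr with the mutual information production rate (MIPr) $R_{\mathcal I}=d\mathcal I_{SB}/dt$. Reference [1] argues that $R_{\mathcal I}=R_{\rm ep}$ for thermal baths, and that $R_{\mathcal I}=R_{\rm Sp}$ for a boson mode in squeezed baths. The argument replaces $\ln\rho_B(t)$ by $\ln\rho_B(0)$. This amounts to dropping the relative entropy from the exact identity [3]

$$\int_0^tR_{\rm ep}\,ds=\mathcal I_{SB}(t)+D(\rho_B(t)\|\rho_B(0)). \tag{2}$$

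That term is now known to matter. Ptaszyński and Esposito [4] noted that $\mathcal I_{SB}\le2\ln d$ for a $d$-level system, while the left side of Eq. (2) can grow without bound. A rise and fall of $\mathcal I_{SB}$ has been found for Brownian motion [5], for a partial-swap collision model [6], and for fermionic impurities [7]. There is an analytic theory for a noninteracting fermionic level [8], and current-carrying quadratic models have been studied numerically [9]. To our knowledge, no formula for the MIPr is available for a general system, or even for a qubit in a thermal field.

In this paper we obtain such a formula from the microscopic Hamiltonian (Theorem 1). It shows that the small parameter behind $R_{\mathcal I}\simeq R_{\rm ep}$ is $\omega/T$, and not the coupling. We then use it to bound the mutual information from both sides at all times, in and out of equilibrium (Theorem 2).

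The formula is a quantum counterpart of the filtering identities of Duncan [10] and of Mayer-Wolf and Zakai, and we borrow the picture of information supply and loss from Mitter and Newton [11]. The weak-coupling limit of the state is due to Davies, to Accardi, Frigerio and Lu, and to Dereziński and De Roeck [12]. We add the convergence of the mutual information. Our upper bound uses an idea from the scattering theory of quantum Markov chains [13], namely that the outgoing field determines the state of the system.

## II. Mutual information production at weak coupling

### A. Master equation and entropy production

The system has dimension $2\le d<\infty$. Bath $\alpha$ has modes $b_\alpha(\nu)$ of frequency $\nu>0$, and the interaction is

$$i\lambda\sum_\alpha(A_\alpha B_\alpha^\dagger-A_\alpha^\dagger B_\alpha),\qquad B_\alpha=\int\frac{d\nu}{\sqrt{2\pi}}\,g_\alpha(\nu)b_\alpha(\nu).$$

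The $g_\alpha$ are real and the matrices $A_\alpha$ are arbitrary, so no rotating-wave approximation is assumed. We describe squeezing in the usual frequency-paired form,

$$b_\alpha(\nu)=\cosh r_\alpha(\nu)\,c_\alpha(\nu)-e^{i\vartheta_\alpha}\sinh r_\alpha(\nu)\,c_\alpha^\dagger(2\Omega_\alpha-\nu).$$

Here $r_\alpha$ is symmetric about $\Omega_\alpha$ and compactly supported in $(0,2\Omega_\alpha)$. A thermal bath has $r_\alpha=0$. Initially the system is in any state $\rho(0)$, uncorrelated with the baths. The modes $c_\alpha$ are thermal, with occupation $n_\alpha(\nu)=(e^{\nu/T_\alpha}-1)^{-1}$ and $0<T_\alpha<\infty$.

Let $A_\alpha(\omega)$ be the part of $A_\alpha$ that lowers the system energy by $\omega$, and let $t$ be $\lambda^2$ times the physical time. With $c^\dagger(v)=\int v\,c^\dagger d\nu$, the interaction-picture propagator obeys

$$\frac{dU^\lambda_t}{dt}=\sum_j\big[C_j\,c^\dagger_{\alpha_j}(v_j(t))-{\rm h.c.}\big]U_t^\lambda,\qquad v_j(t)=\frac{g_j(\nu)\,e^{i(\nu-\omega_j)t/\lambda^2}}{\lambda\sqrt{2\pi}}. \tag{3}$$

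Each pair $(\alpha,\omega)$ contributes two terms, for which $(C_j,g_j,\omega_j)$ equals

$$\big(A_\alpha(\omega),\ g_\alpha\cosh r_\alpha,\ \omega\big)\quad\text{and}\quad\big(e^{i\vartheta_\alpha}A_\alpha(\omega)^\dagger,\ (g_\alpha\sinh r_\alpha)(2\Omega_\alpha-\nu),\ 2\Omega_\alpha-\omega\big).$$

We assume throughout that the bath correlations are integrable. Precisely, the $g_j$ are continuous on $(0,\infty)$. For $j,l$ in the same bath, the functions $g_jg_ln_\alpha$ and $g_jg_l(n_\alpha+1)$, set to zero for $\nu\le0$, are continuous and integrable and have integrable Fourier transforms.

A *channel* $k=(\alpha,\omega)$ collects the terms with $\alpha_j=\alpha$ and $\omega_j=\omega>0$. Define

$$L_k=\sum_{j\in k}g_j(\omega)C_j,\qquad n_k=n_\alpha(\omega),\qquad x_k=\frac{\omega}{T_\alpha}=\ln\frac{n_k+1}{n_k}.$$

As $\lambda\to0$ the system obeys

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_k\big((n_k+1)\mathcal D[L_k]+n_k\mathcal D[L_k^\dagger]\big)\rho,$$

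where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $H$ is the Lamb shift. We define

$$R_{\rm ep}=\dot S_S+\chi,\qquad \chi=\sum_kx_k\big\langle(n_k+1)L_k^\dagger L_k-n_kL_kL_k^\dagger\big\rangle. \tag{4}$$

For thermal baths this is Eq. (1). For squeezed baths, $\chi$ is the flux of $-\ln\rho_B(0)$, as in Refs. [1, 14].

To keep track of the baths, we use the Araki–Woods representation $c=\sqrt{n+1}\,a_1+\sqrt n\,a_2^\dagger$, in which the bath state is the Fock vacuum $|0\rangle$. We also purify $\rho(0)$ to a vector $\psi$. The purifying degrees of freedom are never counted as part of the bath.

In the limit, each channel becomes a white noise $c_k(t)=\sqrt{n_k+1}\,a_{k1}(t)+\sqrt{n_k}\,a_{k2}^\dagger(t)$. The state is $\Psi_t=U_t\,\psi\otimes|0\rangle$, where $U_t$ is the unitary solution of the Hudson–Parthasarathy equation [15]

$$dU=\Big[\sum_k(L_k\,dc_k^\dagger-L_k^\dagger\,dc_k)+K\,dt\Big]U,\qquad K=-iH-\tfrac12\sum_k\big[(n_k+1)L_k^\dagger L_k+n_kL_kL_k^\dagger\big].$$

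The evolution from $t$ to $t+s$ is a time shift of $U_s$. It acts only on the system and on the noise of that interval.

Since the baths are infinite, we define the mutual information in both models as $\sup_EI(S:E)$, taken over finite sets $E$ of bath modes. We write $\mathcal I^\lambda(t)$ for its value at coupling $\lambda$, and $\mathcal I(t)$ for its value in $\Psi_t$.

### B. Bath entropy dynamics

Let $\Lambda(p,q)=(p-q)/(\ln p-\ln q)$ be the logarithmic mean. For a finite set of modes with state $\rho_E=\sum_ip_i|i\rangle\langle i|$, a system operator $X$, and $a,b>0$, define

$$\mathcal F_{a,b}(X)=\sum_{i,j}\frac{|\langle i|Y|j\rangle|^2}{\Lambda(ap_i,bp_j)},\qquad Y={\rm tr}_S[X\rho_{SE}]. \tag{5}$$

The sum runs over $p_i,p_j>0$. For $a=b=1$ it is the squared Kubo–Mori norm $\|Y\|^2_{\rho_E}$. The case $a\ne b$ also occurs, for the system state, in gradient-flow formulations of master equations [16].

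The form (5) increases with $E$. For the whole bath we take its supremum, which is again a Hermitian form in $X$. We abbreviate

$$X^\circ=X-\langle X\rangle,\qquad N(X)=\mathcal F_{1,1}(X),\qquad V(X)=N(X^\circ).$$

The following properties are proved in Appendix A.

**Lemma 1.** For any $E$, and hence for the whole bath:

(a) $\mathcal F_{a,b}(X)=|\langle X\rangle|^2/\Lambda(a,b)+\mathcal F_{a,b}(X^\circ)\le\|X\|^2/\Lambda(a,b)$.

(b) $N(X^\dagger)=N(X)$, and $N/(n+1)\le\mathcal F_{n,n+1}\le N/n$.

(c) $\mathcal F_{a,b}(X)$ and $I(S:E)$ are uniformly continuous in the trace norm of the state, with a modulus independent of $E$.

(d) $V(X)\le2\big(\|{\rm Re}\,X^\circ\|^2+\|{\rm Im}\,X^\circ\|^2\big)\,I(S:E)$.

(e) If $\rho_S\ge p>0$, then $I(S:E)\le p^{-1}\sum_{a,b}V(|a\rangle\langle b|)$.

**Theorem 1.** For every initial state and every $t\ge0$, $\mathcal I^\lambda(t)\to\mathcal I(t)$ as $\lambda\to0$. The limit is continuous, and for $t>0$ its derivative is

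$$\boxed{R_{\mathcal I}=R_{\rm ep}-\Phi,\qquad\Phi=\sum_k\mathcal F_{n_k,n_k+1}(L_k),} \tag{6}$$

with $\Phi$ evaluated in $\Psi_t$. Moreover,

$$\sum_kx_k|\langle L_k\rangle|^2\le\Phi\le\sum_kx_k\|L_k\|^2. \tag{7}$$

*Proof.* The convergence is proved in Appendix B. Equation (7) follows from Lemma 1(a), because $1/\Lambda(n_k,n_k+1)=x_k$.

To derive Eq. (6), divide time into steps of length $\varepsilon$. Each step has one mode $c_k=\varepsilon^{-1/2}\int c_k(t)dt$ per channel, and these modes are in the state $\tau\propto\exp(-\sum_kx_kc_k^\dagger c_k)$. Truncate them to $\check c_k=\sum_{m<J}\sqrt{m+1}\,|m\rangle\langle m+1|$, with $J=\lceil\varepsilon^{-1/4}\rceil$. Replace the evolution in the step by $e^G$, where

$$G=\sqrt\varepsilon\sum_k(L_k\check c_k^\dagger-L_k^\dagger\check c_k)-i\varepsilon H.$$

Then $\|G\|=O(\eta)$ with $\eta=\varepsilon^{3/8}$, and $\eta^3=o(\varepsilon)$. The state after $\lfloor t/\varepsilon\rfloor$ steps converges in norm to $\Psi_t$ (Appendix B).

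Let $E$ be the set of modes already used. All modes orthogonal to them are uncorrelated with $SE$, and all the entropies below are finite. Let $\rho'$ be the joint state of $E$ and the new modes after one more step, and put $\sigma=\rho_E\otimes\tau$. The step is unitary and leaves $\rho_E$ unchanged, so

$$\Delta\mathcal I=\Delta S_S+\sum_kx_k\,\Delta\langle c_k^\dagger c_k\rangle-D(\rho'\|\sigma). \tag{8}$$

We expand the last two terms, with errors uniform in $E$ and $\rho_{SE}$.

The commutator $[c_k^\dagger c_k,G]=\sqrt\varepsilon(L_k\check c_k^\dagger+L_k^\dagger\check c_k)$ has norm $O(\eta)$ and mean zero. The double commutator gives $\Delta\langle c_k^\dagger c_k\rangle=\varepsilon\langle[L_k^\dagger\check c_k,L_k\check c_k^\dagger]\rangle+O(\eta^3)$. The middle term of Eq. (8) is therefore $\varepsilon\chi+o(\varepsilon)$.

For the last term, use Eq. (A2) to write $\langle b|\rho_{SE}|c\rangle=\rho_E^{1/2}T_{bc}\,\rho_E^{1/2}$ with $\|T_{bc}\|\le1$. Conjugation by $\tau^{1/2}$ only multiplies $\check c_k$ and $\check c_k^\dagger$ by constants. Hence $\tilde U=\tau^{-1/2}e^G\tau^{1/2}=e^{\tilde G}$ with $\|\tilde G\|=O(\eta)$, and

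$$\rho'-\sigma=\sigma^{1/2}T\sigma^{1/2},\qquad T=\sum_{b,c}T_{bc}\otimes\Big(\sum_a\tilde U_{ab}(\tilde U_{ac})^\dagger-\delta_{bc}\Big).$$

Here $\|T\|=O(\eta)$, and the terms beyond first order in $\tilde G$ are $O(\eta^2)$. Equation (A4) now gives $D(\rho'\|\sigma)=\frac12\|\delta_1\|_\sigma^2+O(\eta^3)$, where

$$\delta_1={\rm tr}_S[G,\rho_{SE}\otimes\tau]=\sqrt\varepsilon\sum_kY_k\otimes[\check c_k^\dagger,\tau]+{\rm h.c.},\qquad Y_k={\rm tr}_S[L_k\rho_{SE}].$$

The terms of $\delta_1$ are mutually orthogonal, because they change the occupation numbers in different ways. For one channel, with thermal weights $\tau_m$ and $m<J$,

$$\langle m+1|[\check c^\dagger,\tau]|m\rangle=\frac{\sqrt{m+1}\,\tau_m}{n+1},\qquad\Lambda(p_i\tau_{m+1},p_j\tau_m)=\frac{\tau_m}{n+1}\,\Lambda\big(np_i,(n+1)p_j\big).$$

Since $\sum_{m<J}(m+1)\tau_m\to n+1$, and the adjoint terms contribute equally, we obtain

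$$D(\rho'\|\sigma)=\varepsilon\sum_k\mathcal F_{n_k,n_k+1}(L_k)+o(\varepsilon).$$

Sum Eq. (8) over the steps and let $\varepsilon\to0$. Lemma 1(a,c) and dominated convergence give

$$\mathcal I(t)=S_S(t)-S_S(0)+\int_0^t(\chi-\Phi)\,ds,$$

with a continuous integrand. The eigenvalues of $\rho(t)$ are analytic and nonnegative, so their isolated zeros at $t>0$ are at least double. Thus $S_S$ is continuously differentiable for $t>0$. ∎

The bath entropy therefore changes at the rate $\chi-\Phi$, of which Ref. [1] kept only $\chi$. If $Y_k$ commutes with $\rho_E$, then $\hat L_k=Y_k\rho_E^{-1}$ is the best estimate of $L_k$ from the bath, and the channel contributes $x_k\langle\hat L_k^\dagger\hat L_k\rangle$ to $\Phi$. So $\Phi$ measures the part of the emission that can be predicted from the earlier output.

The dissipative rates are set by $\Gamma_k=(n_k+\frac12)\|L_k\|^2$. Since $(n_k+\frac12)^{-1}=2\tanh(x_k/2)\le x_k$, Eq. (7) implies

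$$0\le\int_0^tR_{\rm ep}\,ds-\mathcal I(t)\le t\sum_kx_k^2\,\Gamma_k. \tag{9}$$

At high temperature, the mutual information thus accounts for the entropy production throughout the relaxation, up to an error of order $(\omega/T)^2$.

## III. Mutual information at long times

We split Eq. (6) into a gain and a loss:

$$R_{\mathcal I}=R_+-R_-,\qquad R_+=R_{\rm ep}-\sum_kx_k|\langle L_k\rangle|^2,\qquad R_-=\sum_k\mathcal F_{n_k,n_k+1}(L_k^\circ).$$

The gain $R_+$ depends only on $\rho(t)$. It is the entropy production obtained when coherent emission is counted as work [17]. It is nonnegative: if the process is restarted from $\rho(t)$ with fresh baths, then initially $\mathcal I=R_-=0$, and $\mathcal I$ cannot become negative.

For a given initial state, define

$$\kappa=\sup_t\sum_k\frac2{n_k}\big(\|{\rm Re}\,L_k^\circ\|^2+\|{\rm Im}\,L_k^\circ\|^2\big)\le16\sum_k\frac{\|L_k\|^2}{n_k}. \tag{10}$$

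For the upper bound we need a controllability condition.

**(G)** The traceless parts of the $L_k$ and $L_k^\dagger$ generate the Lie algebra $\mathfrak{sl}(d,\mathbb C)$.

It holds, for example, when the $L_k$ are single transitions $|a\rangle\langle b|$ that connect all levels. This is the usual situation for thermal baths and nondegenerate Bohr frequencies.

**Theorem 2.**

(i) For every initial state,

$$\mathcal I(t)\ge\int_0^te^{-\kappa(t-s)}R_+(s)\,ds. \tag{11}$$

If $\rho(0)$ is a steady state, then $\mathcal I(t)$ is nondecreasing.

(ii) Under (G), there is a $\kappa'>0$, independent of the initial state, such that

$$\mathcal I(t)\le4\int_0^te^{-\kappa'(t-s)}R_+(s)\,ds. \tag{12}$$

The equality $R_{\mathcal I}=R_{\rm ep}$ can hold on a time interval only if both sides vanish there. The limit $\mathcal I_\infty=\lim_{t\to\infty}\mathcal I(t)$ exists and does not depend on the initial state. With $R_+^{\rm ss}$ the steady-state gain,

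$$R_+^{\rm ss}/\kappa\le\mathcal I_\infty\le4R_+^{\rm ss}/\kappa'. \tag{13}$$

(iii) Consider a family of models indexed by $0<\theta\le1$. Suppose that $x_k/\theta$, $\bar L_k=(n_k+\frac12)^{1/2}L_k$ and $H$ extend continuously to $[0,1]$, with $x_k/\theta>0$ and with the $\bar L_k$ satisfying (G) throughout. Then Eqs. (11)–(13) hold with $\kappa'=c_1\theta^2$ and $\kappa=c_2\theta^2$, for constants $c_1,c_2>0$.

Part (iii) describes raising all temperatures in proportion, with time measured in relaxation times. It fixes the order of the memory time from both sides.

The proof rests on the following lemma, proved in Appendix C.

**Lemma 2.** Assume (G) and fix $s_0>0$. For $t>0$, the smallest eigenvalue $p(t)$ of $\rho(t)$ is positive, and

$$\mathcal I(t)\le\frac{c}{p(t)}\int_t^{t+s_0}R_-\,ds,$$

with $c$ independent of $t$ and $\rho(0)$. In the family of part (iii), $c=O(\theta^{-2})$, and $p(t)>0$ also at $\theta=0$.

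*Proof of Theorem 2.* Lemma 1(b,d) gives $R_-\le\kappa\mathcal I$. Integrating $\dot{\mathcal I}\ge R_+-\kappa\mathcal I$ gives Eq. (11). If $\rho(0)$ is stationary, the mutual information between the system at time $t+s$ and the noise of $[s,t+s]$ equals $\mathcal I(t)$. Hence $\mathcal I(t+s)\ge\mathcal I(t)$.

Now assume (G). By compactness, $e^{s_0\mathcal L}\rho\ge p_0>0$ for all states $\rho$, uniformly in $\theta$ in case (iii). This map is therefore a strict contraction on states, so $\rho(t)$ converges exponentially to a unique faithful steady state. For $t\ge s_0$, Lemma 2 gives

$$\mathcal I(t+s_0)\le(1-q)\,\mathcal I(t)+\int_t^{t+s_0}R_+\,ds,\qquad q=\min(p_0/c,\tfrac12).$$

Iterate backwards to a time $t'<2s_0$, and use $\mathcal I(t')\le\int_0^{t'}R_+ds$ there. Then $R_+(s)$ receives a weight of at most $(1-q)^{(t-s)/s_0-2}\le4e^{-q(t-s)/s_0}$. This proves Eq. (12) with $\kappa'=q/s_0$. Part (iii) follows from $c=O(\theta^{-2})$ and Eq. (10).

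If $R_{\mathcal I}=R_{\rm ep}$ on an interval, then $R_-=0$ there. Lemma 2 with small $s_0$ gives $\mathcal I=0$ on the interval, so both rates vanish. The convergence of $\mathcal I(t)$ is proved in Appendix D, and Eq. (13) then follows from Eqs. (11) and (12). ∎

## IV. Examples with thermal and squeezed baths

**Thermal baths at one temperature.** Under (G), $R_{\rm ep}$ decays exponentially. By Eq. (12) so does $\mathcal I$, which is therefore monotonic only if it vanishes identically. At high temperature, Eq. (9) shows that $\mathcal I$ first rises to nearly $\ln d-S_S(0)$. By Theorem 2(iii) it then decays over a time of order $(T/\omega)^2$ relaxation times. This gives the time scale, for these baths, of the post-thermalization of Ref. [7].

**A qubit between two thermal baths.** Take $L_1=L_2=\sqrt\gamma\,\sigma_-$, and start from the steady state. Then $\langle\sigma_-\rangle=0$, and

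$$R_+^{\rm ss}=\frac{\gamma(n_1-n_2)(x_2-x_1)}{2(n_1+n_2+1)},\qquad\kappa=\frac\gamma{n_1}+\frac\gamma{n_2}.$$

For every initial state, Eq. (13) gives

$$\mathcal I_\infty\ge\frac{n_1n_2(n_1-n_2)(x_2-x_1)}{2(n_1+n_2)(n_1+n_2+1)}\ \longrightarrow\ \frac12\Big(\frac{T_1-T_2}{T_1+T_2}\Big)^2,$$

where the limit is taken at high temperature with $T_1/T_2$ fixed. In that limit the qubit is maximally mixed, yet it stays correlated with the baths at order one.

**A qubit in one squeezed bath.** At resonance, $L=\sqrt\gamma(\cosh r\,\sigma_-+\sinh r\,\sigma_+)$. The steady state has $\langle\sigma_-\rangle=0$ and $\langle\sigma_z\rangle=-1/[(2n+1)\cosh2r]$. Hence

$$R_+^{\rm ss}=\frac{\gamma x\sinh^22r}{2\cosh2r},\qquad\kappa=\frac{\gamma\cosh2r}{n},\qquad\mathcal I_\infty\ge\frac{nx}2\tanh^22r.$$

If the qubit starts in this state, $R_{\rm Sp}$ vanishes at all times while $\mathcal I$ grows. For non-thermal baths, the Spohn formula is thus not even an upper bound on the MIPr.

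**A boson mode in one squeezed bath.** This example from Ref. [1] is infinite-dimensional, so Theorem 1 does not cover it. Its white-noise model is solvable and gives an independent check. Take $H=0$ and $L=\sqrt\gamma\,\tilde a$, with $\tilde a=\cosh r\,a+\sinh r\,a^\dagger$, and start in the vacuum of $\tilde a$. The evolution mixes $\tilde a$ with one bath mode on a beam splitter of transmissivity $y=e^{-\gamma t}$. With $\mathsf s(m)=(m+1)\ln(m+1)-m\ln m$,

$$\mathcal I(t)=\mathsf s(n(1-y))+\mathsf s(ny)-\mathsf s(n).$$

This decreases for $\gamma t>\ln2$, although $R_{\rm Sp}>0$. The outgoing mode $c$ has occupation $m=ny$, and $Y=\mu[c,\rho_E]$ with $|\mu|^2=\gamma y(1-y)n^2$. Equation (5) gives

$$\Phi=\frac{|\mu|^2}{\Lambda\big(n(m+1),(n+1)m\big)}=\gamma m\Big[\ln\frac{m+1}m-x\Big].$$

This equals $\chi-d\mathsf s(m)/dt=R_{\rm ep}-R_{\mathcal I}$, in agreement with Eq. (6).

## V. Summary

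For a finite system weakly coupled to thermal or squeezed baths, the MIPr equals the EPr minus the Kubo–Mori information $\Phi$. Both conclusions of Ref. [1] survive in a restricted form. The two rates agree up to order $(\omega/T)^2$ per relaxation time, and the correlation is nondecreasing if the system starts in a steady state. Under (G), the mutual information measures the incoherent entropy production of the recent past. It persists at long times exactly when $R_+^{\rm ss}>0$.

The results require positive temperatures and integrable bath correlations, and the limit $\lambda\to0$ is taken before $t\to\infty$. The quantity $\Phi$ depends on the joint state, whereas the bounds (7), (9) and (11) need only the master equation. We have determined the high-temperature order of $\kappa'$, but not its optimal value.

## Appendix A: Properties of the Kubo–Mori form

**1. Variational formula.** We use $1/\Lambda(p,q)=\int_0^1du/[up+(1-u)q]$. Completing the square in each matrix element gives $\mathcal F_{a,b}=\int_0^1Q_{ua,(1-u)b}\,du$, where

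$$Q_{a,b}(X)=\sum_{ij}\frac{|Y_{ij}|^2}{ap_i+bp_j}=\sup_Z\big\{2{\rm Re}\langle X\otimes Z^\dagger\rangle-a\langle ZZ^\dagger\rangle-b\langle Z^\dagger Z\rangle\big\}. \tag{A1}$$

Here $Z$ runs over bounded operators on $E$, so $\mathcal F$ increases with $E$. By Eq. (5), adding uncorrelated modes does not change it.

The Cauchy–Schwarz inequality gives $|\langle X\otimes Z^\dagger\rangle|^2\le\|X\|^2\min(\langle ZZ^\dagger\rangle,\langle Z^\dagger Z\rangle)$. Hence $Q_{a,b}\le\|X\|^2/(a+b)$, which yields the bound in (a). The decomposition in (a) holds because the cross term between $1$ and $X^\circ$ is $\langle X^\circ\rangle/\Lambda(a,b)=0$. Part (b) follows because $\Lambda$ is symmetric, increasing and homogeneous.

**2. Continuity.** Cauchy–Schwarz also gives $|\langle u|Y|v\rangle|^2\le\|X\|^2\langle u|\rho_E|u\rangle\langle v|\rho_E|v\rangle$. Therefore

$$Y=\rho_E^{1/2}\hat X\rho_E^{1/2},\qquad\|\hat X\|\le\|X\|. \tag{A2}$$

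The maximizer in Eq. (A1) is $Z_{ij}=Y_{ij}/(ap_i+bp_j)$. Using $\int e^{isy}ds/\cosh\pi s=1/\cosh(y/2)$, as in modular theory, we can write it as

$$Z=\frac1{2\sqrt{ab}}\int\frac{ds}{\cosh\pi s}\,(a/b)^{is}\rho_E^{is}\hat X\rho_E^{-is}.$$

So the supremum may be restricted to $\|Z\|\le\|X\|/(2\sqrt{ab})$. Thus $Q_{a,b}$ is Lipschitz in the state, with a constant independent of $E$. Since $Q_{ua,(1-u)b}$ is bounded uniformly in $u$, dominated convergence proves (c) for $\mathcal F$.

For $I(S:E)$, part (c) follows from the Alicki–Fannes–Winter bound [18]. For any separable $E$, two states at trace distance $\delta$ have conditional entropies $S(S|E)$ that differ by at most $2\delta\ln d+(1+\delta)\ln(1+\delta)-\delta\ln\delta$.

**3. Relative entropy.** For states $\sigma$ and $\rho'=\sigma+\delta$ we have (compare Ref. [19])

$$D(\rho'\|\sigma)=\int_0^1du\,(1-u)\sup_Z\big\{2{\rm Re}\,{\rm tr}\,Z^\dagger\delta-(1-u)\,{\rm tr}\,\sigma ZZ^\dagger-u\,{\rm tr}\,\rho'Z^\dagger Z\big\}. \tag{A3}$$

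To check this, take matrix elements between the eigenvectors $|i\rangle$ of $\sigma$ and $|j'\rangle$ of $\rho'$, with eigenvalues $s_i$ and $r_j$. The supremum is $\sum_{ij}|\langle i|j'\rangle|^2(r_j-s_i)^2/[(1-u)s_i+ur_j]$. The integral then gives $\sum_{ij}|\langle i|j'\rangle|^2[r_j\ln(r_j/s_i)-r_j+s_i]$, as required.

If $\rho'$ is replaced by $\sigma$ in the last term of Eq. (A3), the integral equals $\frac12\|\delta\|_\sigma^2$, because $\delta$ is Hermitian. Suppose that $\delta=\sigma^{1/2}T\sigma^{1/2}$ with $\|T\|\le\frac12$. Then $\rho'$ lies between $(1\mp\|T\|)\sigma$, and so

$$D(\rho'\|\sigma)=\tfrac12\|\delta\|_\sigma^2\,[1+O(\|T\|)],\qquad\|\sigma^{1/2}T\sigma^{1/2}\|_\sigma\le\|T\|. \tag{A4}$$

The second relation holds for any bounded $T$, since $\Lambda(p,q)\ge\sqrt{pq}$.

**4. Comparison with the mutual information.** Let $X$ be Hermitian, with $\langle X\rangle=0$ and $\|X\|\le1$. Measuring $(1\pm X)/2$ on the system leaves $E$ in the states $\rho_E\pm Y$ with equal probability. By data processing, $I(S:E)\ge\frac12\sum_\pm D(\rho_E\pm Y\|\rho_E)$. Insert $\pm Z$ in Eq. (A3). The terms containing ${\rm tr}\,YZ^\dagger Z$ cancel, and we get $I(S:E)\ge\frac12N(X)$. For general $X$ we have $N(X)=N({\rm Re}\,X)+N({\rm Im}\,X)$, which proves (d).

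For (e) we use $D(\sigma+\delta\|\sigma)\le\|\delta\|^2_\sigma$ [20]. In finite dimensions this follows from $D=\int_0^1(1-s)\|\delta\|^2_{\sigma+s\delta}\,ds$ and $\sigma+s\delta\ge(1-s)\sigma$. It extends to our case by compressing to finitely many eigenvectors of $\sigma$ and using lower semicontinuity. Now take $\sigma=\rho_S\otimes\rho_E$ and $\delta=\rho_{SE}-\sigma$. Bounding the eigenvalues of $\rho_S$ below by $p$ gives (e). ∎

## Appendix B: Proof of the two limits

Let $e(\varphi)$ be the exponential vector of $\varphi=(\varphi_{k1},\varphi_{k2})_k$. The matrix $\langle e(\varphi)|U_t|0\rangle$ is the time-ordered exponential of [15]

$$K_\varphi(t)=K+\sum_k\big[\sqrt{n_k+1}\,\bar\varphi_{k1}(t)L_k-\sqrt{n_k}\,\bar\varphi_{k2}(t)L_k^\dagger\big]. \tag{B1}$$

**1. The discretization.** This is a version of the limit of Attal and Pautrat [21]. Let $\varphi$ be continuous with compact support. On one step, $\|e(\varphi)-|0\rangle\|=O(\sqrt\varepsilon)$. Also, $(\check c_k-c_k)|0\rangle$ and $(\check c_k^\dagger-c_k^\dagger)|0\rangle$ tend to zero. Expanding $e^G$ to second order gives $\langle e(\varphi)|e^G|0\rangle=1+\varepsilon K_\varphi(t)+o(\varepsilon)$, uniformly in $t$.

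The product over steps therefore converges to $\langle e(\varphi)|U_t|0\rangle$. The discretized states thus converge weakly to $\Psi_t$. All these vectors have norm one, so they converge in norm.

**2. The weak-coupling limit of the state.** We follow the method of Ref. [12]. Let $\hat f(y)=(2\pi)^{-1/2}\int f(t)e^{iyt}dt$ be smooth with compact support. For a channel $(\alpha,\omega)$, put $f^\lambda(\nu)=\lambda^{-1}\hat f((\nu-\omega)/\lambda^2)$. Define $\varphi^\lambda$ by sending $\varphi_{k1}$ to $\varphi_{k1}^\lambda$ and $\varphi_{k2}$ to $\overline{(\bar\varphi_{k2})^\lambda}$, and summing over the channels of each bath. For small $\lambda$ this preserves inner products.

Expand $\langle e(\varphi^\lambda)|U^\lambda_t|0\rangle$ by the Dyson series of Eq. (3) and Wick's theorem. An unpaired vertex $C_j$ at time $t_1$ carries, for each channel $k=(\alpha_j,\omega)$, the factor

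$$e^{i(\omega-\omega_j)t_1/\lambda^2}\big[\sqrt{n_k+1}\,g_j(\omega)\bar\varphi_{k1}(t_1)+o(1)\big],$$

uniformly in $t_1$. An unpaired vertex $-C_j^\dagger$ carries the opposite phase and the amplitude $\sqrt{n_k}\,g_j(\omega)\bar\varphi_{k2}(t_1)$. Define the integrable functions

$$h^\pm_{jl}(s)=\int\frac{d\nu}{2\pi}\,\big(n_\alpha+\tfrac12\pm\tfrac12\big)\,g_jg_l\,e^{-i(\nu-\omega_j)s}.$$

A pair $C_j^\dagger,C_l$ at times $t_1>t_2$ carries $-\lambda^{-2}e^{i(\omega_j-\omega_l)t_2/\lambda^2}h^+_{jl}((t_1-t_2)/\lambda^2)$. A pair $C_j,C_l^\dagger$ carries the complex conjugate of the same expression with $h^-$.

The sum of all diagrams with $p$ unpaired vertices and $q$ pairs is bounded by $(ct)^{p+q}/(p!\,q!)$, with $c$ independent of $\lambda$. We may therefore take the limit diagram by diagram. For each pair, use $t_2$ and $s=(t_1-t_2)/\lambda^2$ as variables.

By dominated convergence, a diagram vanishes in the limit if another vertex lies inside a pair. In the remaining diagrams each pair contracts to a point, and the Riemann–Lebesgue lemma removes every term with a nonzero phase. The contracted pairs sum to

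$$K=-\sum_{\alpha_j=\alpha_l,\ \omega_j=\omega_l}\Big[C_j^\dagger C_l\int_0^\infty h^+_{jl}\,ds+C_jC_l^\dagger\int_0^\infty\overline{h^-_{jl}}\,ds\Big].$$

By Fourier inversion, its Hermitian part is the one given in Sec. II A. Its anti-Hermitian part defines $H$. The limit series is that of Eq. (B1), so

$$\langle e(\varphi^\lambda)|U_t^\lambda|0\rangle\to\langle e(\varphi)|U_t|0\rangle. \tag{B2}$$

**3. The mutual information.** Given $\delta>0$, choose a unit vector $\Xi=\sum_iu_i\otimes e(\varphi_i)$, with finitely many terms, such that $\|\Xi-\Psi_t\|<\delta$. Put $\Xi^\lambda=\sum_iu_i\otimes e(\varphi_i^\lambda)$. By Eq. (B2), $\Xi^\lambda$ is within $\delta$ of $U_t^\lambda\,\psi\otimes|0\rangle$ for small $\lambda$. By Lemma 1(c), it suffices to show that the mutual information of $\Xi^\lambda$ tends to that of $\Xi$.

In each channel, choose orthonormal functions $f_m$ spanning all the $\varphi_{i,k1}$ and $\bar\varphi_{i,k2}$. Let $c'=\sqrt{n+1}\,a_2+\sqrt n\,a_1^\dagger$ be the purifying field, which commutes with the bath. Restrict $\Xi$ to the system, its purifier, and the modes $c(f_m)$ and $c'(\bar f_m)$. The result is a pure state $\xi$, because these modes are Bogoliubov transforms of $a_1(f_m)$ and $a_2(\bar f_m)$.

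In the microscopic model, $c(f_m^\lambda)$ and $c'(\overline{f_m^\lambda})$ are also independent canonical modes. Let $\varrho_\lambda$ be the corresponding restriction of $\Xi^\lambda$. Since $n_\alpha$ is continuous and the supports of the $f_m^\lambda$ shrink to points, the characteristic function of $\varrho_\lambda$ converges pointwise to that of $\xi$. These functions are bounded in $L^2$, so they also converge weakly. The Plancherel identity then gives $\langle\xi|\varrho_\lambda|\xi\rangle\to1$.

Hence $\Xi^\lambda=\xi\otimes\zeta_\lambda+o(1)$, where $\zeta_\lambda$ lies in the complementary tensor factor. Every bath mode orthogonal to the $f_m^\lambda$ acts on that factor alone. So $\xi\otimes\zeta_\lambda$ has exactly the mutual information of $\Xi$, and Lemma 1(c) completes the proof. ∎

## Appendix C: Proof of Lemma 2

**1. Positivity.** Suppose that $\langle v|\rho(t)|v\rangle=0$ for some $t>0$, and take $u\ne0$ in the range of $\rho(0)$. Every term in the jump expansion of this matrix element vanishes. Letting all the jump times tend to zero gives $\langle v|e^{tK}w|u\rangle=0$ for every product $w$ of the $L_k$ and $L_k^\dagger$. By (G), these products and the identity span all matrices, so $v=0$. The argument also applies at $\theta=0$, where the jump operators are $\bar L_k$ and $\bar L_k^\dagger$.

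**2. Propagation.** Let $f=(f_k)$ be step functions on $[0,s_0]$. Put $h_k=(n_k+\frac12)^{1/2}f_k$ and $\|h\|_s^2=\sum_k\int_0^s|h_k|^2$, and write $\|h\|=\|h\|_{s_0}$. Let $W_s=\exp[c^\dagger(f1_{[0,s]})-{\rm h.c.}]$, and define

$$P_s(X)=e^{\|h\|_s^2}\,\langle0|U_s^\dagger(X\otimes W_s)U_s|0\rangle.$$

The quantum Itô rule gives ${\rm tr}[P_s(X)\xi]={\rm tr}[X\xi(s)]$, where $\xi(0)=\xi$ and

$$\dot\xi=\mathcal L\xi+\sum_k(f_kM_k'-\bar f_kM_k)\xi, \tag{C1}$$

$$M_k\xi=(n_k+1)L_k\xi-n_k\xi L_k,\qquad M_k'\xi=(n_k+1)\xi L_k^\dagger-n_kL_k^\dagger\xi.$$

Taking the trace gives

$$\frac{d}{ds}P_s(1)=\sum_k\big[f_kP_s(L_k^\dagger)-\bar f_kP_s(L_k)\big]. \tag{C2}$$

Write $N_t$ and $V_t$ for the forms in the state $\Psi_t$. In Eq. (A1) at time $t+s$, use test operators $Z\otimes W_s^\dagger$, with $Z$ acting on modes before $t$ and $W_s$ shifted to $[t,t+s]$. Since $W_s$ is unitary, the quadratic terms are those at time $t$. Hence

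$$V_t(P_s(X))\le N_t(P_s(X))\le e^{2\|h\|^2}N_{t+s}(X).$$

In Eq. (C2), subtract from each $L_k$ its mean at time $t+s$. The subtracted terms are an imaginary multiple of $P_s(1)$, which a phase factor removes. Now $V_t^{1/2}$ is a seminorm that vanishes on $P_0(1)=1$, so

$$V_t(P_{s_0}(1))^{1/2}\le2e^{\|h\|^2}\int_0^{s_0}\sum_k|f_k|\,V_{t+s}(L_k)^{1/2}\,ds.$$

We have $(n_k+1)|f_k|^2\le2|h_k|^2$, and $\sum_kV(L_k)/(n_k+1)\le R_-$ by Lemma 1(b). Cauchy–Schwarz gives

$$V_t(P_{s_0}(1))\le8\|h\|^2e^{2\|h\|^2}\int_t^{t+s_0}R_-\,ds. \tag{C3}$$

By Lemma 1(e), the inequality in Lemma 2 follows if the $P_{s_0}(1)$ span all matrices as $f$ varies.

**3. Spanning.** Suppose that ${\rm tr}[P_{s_0}(1)\xi]=0$ for every $f$. Let $f$ take constant values on finitely many consecutive intervals and vanish afterwards. Differentiate the solution of Eq. (C1) with respect to each interval length at zero, and compare coefficients in the values of $f$ and $\bar f$. Every product of the $M_k$ and $M_k'$ then maps $\xi$ to a traceless matrix. So $\xi$ lies in a subspace $\mathcal K$ of traceless matrices that is invariant under all these maps. We show that $\mathcal K=0$.

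Adding a scalar to $L_k$ adds scalars to $M_k$ and $M_k'$, so we may take $L_k$ traceless. Let $(A,B)\in\mathfrak{sl}(d)\oplus\mathfrak{sl}(d)$ act by $\xi\mapsto A\xi-\xi B$. The $M_k$ and $M_k'$ generate a Lie subalgebra which, by (G), projects onto both summands. Since $\mathfrak{sl}(d)$ is simple, Goursat's lemma leaves two cases.

In the first case, the subalgebra is the whole direct sum. It acts irreducibly on the matrices, so $\mathcal K=0$.

In the second case, it is the graph of an automorphism $\pi$, with $\pi(L_k)=e^{-x_k}L_k$ and $\pi(L_k^\dagger)=e^{x_k}L_k^\dagger$. The iterated commutators of the generators span $\mathfrak{sl}(d)$ and are eigenvectors of $\pi$ with positive eigenvalues. So $\ln\pi$ is a derivation, equal to $[O,\cdot\,]$ for a traceless matrix $O$, and

$$[O,L_k]=-x_kL_k,\qquad[O,L_k^\dagger]=x_kL_k^\dagger.$$

The matrix $O^\dagger$ obeys the same relations, so $O=O^\dagger\ne0$. Writing $\xi=\zeta e^{-O}$ turns the action into $\zeta\mapsto[A,\zeta]$. The proper nonzero invariant subspaces are therefore $\mathbb Ce^{-O}$ and $\mathfrak{sl}(d)e^{-O}$. The first is not traceless because $e^{-O}>0$. The second is not traceless because $e^{-O}$ is not a scalar. Again $\mathcal K=0$.

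**4. High temperature.** In terms of $h$ and $\bar L_k$, Eq. (C1) is continuous in $\theta\in[0,1]$. At $\theta=0$ it reads

$$\dot\xi=\mathcal L\xi-\sum_k[\bar h_k\bar L_k+h_k\bar L_k^\dagger,\ \xi].$$

By Eq. (C2), the matrix $D_h=(P_{s_0}(1)-1)/\theta$ equals

$$D_h=\sum_k\frac{2\tanh(x_k/2)}{\theta}\int_0^{s_0}\big[h_kP_s(\bar L_k^\dagger)-\bar h_kP_s(\bar L_k)\big]ds.$$

It extends continuously to $\theta=0$, where the prefactors remain positive.

The $D_h$ and the identity span all matrices at $\theta=0$ as well. Indeed, suppose that $\xi$ is traceless and ${\rm tr}[D_h\xi]=0$ for all $h$. Appending a short arbitrary step to $h$ at time $s$ shows that ${\rm tr}[\bar L_k\xi(s)]=0$. Differentiating as in step 3, we find that ${\rm tr}[\bar L_k\,\cdot\,]$ vanishes on all iterated commutators of $\xi$ with the generators. If $\xi\ne0$, these span a nonzero ideal of $\mathfrak{sl}(d)$, hence all of it. Every $\bar L_k$ would then be a scalar, contrary to (G).

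By continuity and compactness, one finite family of functions $h$ works for all $\theta\in[0,1]$, with bounded expansion coefficients. Since $V_t(D_h)=\theta^{-2}V_t(P_{s_0}(1))$, Eq. (C3) gives $c=O(\theta^{-2})$. ∎

## Appendix D: Proof of convergence at long times

For the steady initial state, $\mathcal I(t)$ is nondecreasing and at most $2\ln d$. Call its limit $\mathcal I_\infty$. For any other initial state, keep only the noise of $[t-s,t]$, and let first $t$ and then $s$ tend to infinity. Lemma 1(c) gives $\liminf\mathcal I(t)\ge\mathcal I_\infty$.

For the reverse inequality, write $\rho_{\rm ss}=w\rho_0+(1-w)\rho_1$, with $\rho_0$ the given initial state and $0<w<1$. Record the choice in a classical bit $\mathsf R$. The function $u(t)=\sup_EI(\mathsf R:E)$ is nondecreasing and at most $\ln2$. Hence $\delta_t=u(t+s_0)-u(t)+1/t$ tends to zero.

Let $E'$ be the modes of a finite spanning family from Appendix C, shifted to $[t,t+s_0]$. The channel $\mathcal N$ from the system at time $t$ to $E'$ is injective. It has a completely bounded left inverse, independent of $t$, because its domain is finite-dimensional. For every sufficiently large set $E$ of modes before $t$, the chain rule gives $I(\mathsf R:E'|E)\le\delta_t$.

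The Fawzi–Renner theorem [22], valid for separable Hilbert spaces, provides a channel $\mathcal R:E\to E\mathsf R$ with

$$\|\rho_{E'E\mathsf R}-\mathcal R(\rho_{E'E})\|_1\le2\sqrt{I(\mathsf R:E'|E)}.$$

Inverting $\mathcal N$ gives $\|\rho_{SE\mathsf R}-\mathcal R(\rho_{SE})\|_1=O(\sqrt{\delta_t})$ at time $t$. By Lemma 1(c) and data processing,

$$I(S:E|\mathsf R)\le I(S:E\mathsf R)\le I(S:E)+o(1),$$

uniformly in such $E$. Taking the supremum gives $w\,\mathcal I_{\rho_0}(t)+(1-w)\,\mathcal I_{\rho_1}(t)\le\mathcal I_\infty+o(1)$. Together with the lower bound for both initial states, this yields $\mathcal I_{\rho_0}(t)\to\mathcal I_\infty$. ∎
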